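\documentclass[10pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\Cyc}{\mathcal{C}_0}
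\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Vector fields on affine quadrics via secant lines]{Vector fields on even-dimensional affine quadrics via secant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ananyevskiy and Fasel proved that a smooth affine quadric of even dimension over a perfect field of characteristic different from $2$ is parallelizable as soon as it carries one nowhere vanishing vector field. We give a short proof of their theorem, including the accompanying criterion in terms of the values of the quadratic form. Two elementary computations, one with secant lines and one with residues on a curve with an involution, replace the Hermitian $\K$-theory of quadrics and the theorems of Rost and Chernousov--Merkurjev used in the original argument.
\end{abstract}

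\maketitle

\tableofcontents

\section{Introduction}

On a topological sphere, having one nowhere vanishing vector field is much weaker than being parallelizable: the first property holds in every odd dimension, the second only in dimensions $1$, $3$ and $7$. Spheres of positive even dimension have neither. The algebraic counterparts of spheres over a field $k$ are the affine quadrics $Q^o=\{q=1\}$, where $q=\sum_{i=1}^{n+1}a_ix_i^2$ is a regular quadratic form, and for these the answer in even dimension depends on the arithmetic of $q$.

Ananyevskiy and Levine \cite[Theorem~4.1]{AL25} studied this dependence using the Euler class of Barge--Morel \cite{BM00}. For $n>0$ even, they showed that a nowhere vanishing vector field can exist only if $-a_1$ lies in the subgroup $[D(q)^2]\subseteq k^\times$ generated by the products of two nonzero values of $q$, and that this condition suffices when $Q^o$ has a rational point. Ananyevskiy and Fasel then found that in even dimension a single vector field already forces parallelizability. The aim of this note is to give a simpler proof of their result.

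\begin{thmintro}[{\cite[Theorem~2]{AF26}}]\label{thm:main}
Let $k$ be a perfect field of characteristic different from $2$, and let $q=\sum_{i=1}^{n+1}a_ix_i^2$ be a regular quadratic form over $k$ with $n>0$ even. Put $Q^o:=\{q=1\}\subseteq\A^{n+1}$ and $Q:=\{q=x_0^2\}\subseteq\PP^{n+1}$, and consider the conditions
\begin{enumerate}
\item $T_{Q^o}$ has a nowhere vanishing section,
\item $T_{Q^o}$ is trivial,
\item $-a_1\in[D(q)^2]$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. All three are equivalent whenever the pushforward $\pi_*\colon\CHW_0(Q)\to\GW(k)$ is injective.
\end{thmintro}

The obstruction to (2) comes from the unimodular row $(x_1,\dots,x_{n+1})$, which defines a class $\phi$ of zero cycles with coefficients in $\KMW_1$. The obstruction to (1) is the Euler class, which equals $\eta\phi$. As in \cite{AF26}, everything thus rests on the injectivity of
\[
\eta\colon A_0(Q^o,\KMW_1)\to A_0(Q^o,\KMW_0).
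\]
This map factors through the group $A_0(Q^o,\I)$ with coefficients in the fundamental ideal, and the two factors are treated separately in \cite[\S7]{AF26}. For the first one, the authors use the generation of $A_0(Q,\KM_1)$ by points of degree at most $2$, due to Rost and Chernousov--Merkurjev, together with the birational invariance of $A_0$ and Xie's computation of the Hermitian $\K$-theory of quadrics. For the second one, they determine generators of $\HH^{n-1}(Q,\KM_n/2)$. This requires an unpublished theorem of Rost and a description of $\CH_1(Q)/2$, both proved in \cite[Appendix~A]{AF26} by presenting the Hilbert scheme $Q^{[2]}$ as a blow-up of a Grassmannian.

None of these results is needed below. We use instead the fact that a line meets $Q^o$ in a complete intersection, so that any pair of points of $Q^o$, weighted by a form that is antisymmetric in the two points, has trivial class (Lemma~\ref{lem:secant}). The case of two equal points gives the injectivity of the first factor at once. For the second factor, we observe that the residues of an anti-invariant differential on a curve with an involution form a sum of such pairs (Lemma~\ref{lem:skew}). A relation carried by a curve $C$ can be moved to a curve with an involution, namely $C\times_{\PP^1}C$ with the diagonal removed, and it then becomes a sum of secant relations (Proposition~\ref{prop:key}). In particular, no group of $1$-cycles has to be computed. The only theorem about cycles on quadrics that enters the proof of $(1)\Leftrightarrow(2)$ is the classical injectivity of the degree on $\CH_0$, which is also used in \cite{AF26}.

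Besides the reduction to the injectivity of $\eta$, we owe to \cite{AF26} the fiber square $C\times_{\PP^1}C$ and the count of its degree and divisor. These appear, with coefficients in Milnor $\K$-theory modulo $2$, in the proof of Rost's theorem given in \cite[Appendix~A]{AF26}, whose outline the authors attribute to a language model. Our contribution is to equip this curve with an anti-invariant differential and to combine it with the secant relation. Residues of forms with values in differentials go back to \cite{GHKS70}, and our treatment of condition (3) adapts the transfer computations of \cite[\S3]{AL25}.

\subsection*{Notations}
The following notation is fixed for the whole text. The parity of $n$ plays no role before Section~\ref{sec:even}.
\\[5pt]
\begin{tabular}{l|l}
$k$ & a perfect field of characteristic $\neq2$\\
$q$, $b$ & a regular form $\sum_{i=1}^{n+1}a_ix_i^2$ with $n\ge2$, and its bilinear form, $b(v,v)=q(v)$\\
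$Q$, $Q^\infty$, $Q^o$ & $\{q=x_0^2\}\subseteq\PP^{n+1}$, its section by $\{x_0=0\}$, and $Q\setminus Q^\infty=\{q=1\}$\\
$\GW$, $\W$, $\I^j$ & Grothendieck--Witt ring, Witt ring, powers of the fundamental ideal $\I\subseteq\W$\\
$\KM_*$, $\KMW_*$ & Milnor and Milnor--Witt $\K$-theory\\
$\langle a\rangle$, $h$ & the elements $1+\eta[a]$ and $1+\langle-1\rangle$ of $\KMW_0=\GW$
\end{tabular}

\section{Recollection on zero cycles and obstruction classes}

This section lists the known results that we use. A \emph{curve} is a smooth projective $k$-scheme $C$ of pure dimension one, possibly disconnected. We write $k(C)$ for the product of the function fields of its components and $\Omega$ for its module of rational differentials.

\begin{recollection}[{see \cite[Chapters~3--5]{Mor12}, \cite[\S\S1--2]{Fas20}}]
Let $M_*$ be one of $\KMW_*$, $\KM_*$, $\I^*$, where $\I^0=\W$. For a $k$-scheme $Y$ of finite type put
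\[
\Cyc(Y,M_j):=\bigoplus_{y\in Y\text{ closed}}M_j(k(y)).
\]
We write $c_Z$ for the cycle with coefficient $c$ on a finite reduced subscheme $Z$. These groups are covariant in $Y$ by means of the transfers $\tr$, which on forms are the Scharlau transfers along the trace. For $E=F[s]/(s^2-d)$ with $F$ a field and $d\in F^\times$, one has
\begin{equation}\label{eq:trace}
\tr_{E/F}\langle1\rangle=\langle2\rangle+\langle2d\rangle,\qquad \tr_{E/F}\langle s\rangle=h .
\end{equation}

On a curve $C$ there is a residue map $\partial\colon M_{j+1}(k(C),\Omega)\to\Cyc(C,M_j)$. It commutes with transfers along finite morphisms of curves, and its composite with the pushforward to the field of constants is zero (reciprocity). The group $\W(k(C),\Omega)$ contains a rank one form $\langle\omega\rangle$ for each generator $\omega$ of $\Omega$. If $\omega=a\varpi^m\,d\varpi/\varpi$, with $\varpi$ a uniformizer and $a$ a unit at $y$, then
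\begin{equation}\label{eq:residue}
\partial_y\langle\omega\rangle=\langle a(y)\rangle\ \text{ for $m$ even},\qquad \partial_y\langle\omega\rangle=0\ \text{ for $m$ odd}.
\end{equation}

The group $A_0(Q,M_j)$ is the quotient of $\Cyc(Q,M_j)$ by the cycles $\nu_*\partial\alpha$, where $\nu\colon C\to Q$ is a morphism from a curve and $\alpha\in M_{j+1}(k(C),\Omega)$. In particular $\CHW_0(Q)=A_0(Q,\KMW_0)$. Dividing further by the cycles supported on $Q^\infty$ gives $A_0(Q^o,M_j)$. The sum of the latter groups over all $j$ is a $\KMW_*(k)$-module.

Residues and transfers commute with $\eta$, with the projection $\KMW_j\to\KM_j$, and with the surjection $\KMW_j\to\I^j$, $c\mapsto\bar c$, defined by $\eta\mapsto1$ and $[a]\mapsto\langle a\rangle-1$. The kernel of $\KMW_1(F)\to\I(F)$ is $h\KMW_1(F)$ \cite[Th\'eor\`eme~5.3]{Mor04}.
\end{recollection}

\begin{recollection}\label{rec:obstructions}
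We trivialize the canonical bundle of $Q^o$ by
\[
\theta:=\sum_{i=1}^{n+1}(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_{n+1},
\]
which satisfies $dq\wedge\theta=2\,dx_1\wedge\dots\wedge dx_{n+1}$ along $Q^o$. This identifies $A_0(Q^o,\KMW_j)$ with $\HH^n(Q^o,\KMW_{n+j})$. Let $\mathcal V$ be $T_{Q^o}$ or $\struct^n$, and let $\sigma$ be a section of $\mathcal V$ whose zero scheme $Z$ is finite and reduced. The isomorphism $d\sigma\colon T_{Q^o}|_Z\to\mathcal V|_Z$ has a determinant in $\struct(Z)^\times$, computed by means of $\theta$ when $\mathcal V=\struct^n$.
\begin{enumerate}[label=(\alph*)]
\item The Euler class $e(\mathcal V)\in A_0(Q^o,\KMW_0)$ is represented by $\langle\det d\sigma\rangle_Z$ \cite[Corollary~5.21]{BW23}. It vanishes if $\mathcal V$ has a nowhere vanishing section; in particular $e(\struct^n)=0$. For $n=2$, conversely, $e(\mathcal V)=0$ implies that $\mathcal V$ has such a section \cite[Th\'eor\`eme~2.2]{BM00}.
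\item A unimodular row $(u_1,\dots,u_{n+1})$ on $Q^o$ has a class in $A_0(Q^o,\KMW_1)$. It is represented by $(\langle\det d\sigma\rangle[u_1])_Z$ when $\sigma=(u_2,\dots,u_{n+1})$ is as above. For $n\ge3$, a row with trivial class can be brought to $(1,0,\dots,0)$ by elementary transformations \cite[\S4.1 and Theorem~4.9]{Fas11}.
\end{enumerate}
Both statements are instances of general facts on smooth affine varieties. Other sign conventions multiply these classes by units of $\GW(k)$, which does not affect their vanishing.
\end{recollection}

\begin{recollection}\label{rec:classical}
We need two classical facts on quadratic forms.
\begin{enumerate}[label=(\alph*)]
\item (Swan, Karpenko.) The degree map $\CH_0(Q^\infty)\to\mathbb Z$ is injective; see \cite{Swa89} or \cite[\S71]{EKM08}.
\item (Knebusch's norm principle.) If $F/k$ is finite and $q_F$ is isotropic, then $N_{F/k}(F^\times)\subseteq[D(q)^2]$; see \cite[Lemme~2.2]{CTS93}. This is only used for condition (3).
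\end{enumerate}
\end{recollection}

\section{Secant lines}

In this section we write down the relations in $A_0(Q^o,\KMW_*)$ obtained by intersecting $Q^o$ with a line.

\begin{lemma}\label{lem:secant}
Let $F/k$ be a finite field extension and $c\in\KMW_j(F)$. The following cycles vanish in $A_0(Q^o,\KMW_j)$:
\begin{enumerate}
\item $x_*(c)$ for every $x\in Q^o(F)$, provided that $q_F$ is isotropic,
\item $z_*(\langle s\rangle c)$ for every $z\in Q(E)$, where $E=F[s]/(s^2-d)$ and $d\in F^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pushing forward along $Q_F\to Q$ and using the module structure, we reduce to $F=k$ and $c=1$.

Consider a line $\ell=\{m+tw\}\subseteq\A^{n+1}$ such that $f(t):=q(m+tw)-1$ is nonzero and has no multiple root. Choose affine coordinates $(t,g_1,\dots,g_n)$ on $\A^{n+1}$ with $\ell=\{g=0\}$. Along $\ell$ we have
\[
dq\wedge dg_1\wedge\dots\wedge dg_n=f'(t)\,dt\wedge dg_1\wedge\dots\wedge dg_n .
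\]
Thus the section $g$ of $\struct^n$ has zero scheme $\ell\cap Q^o$, and $\det dg$ is a constant multiple of $f'(t)$. Since $e(\struct^n)=0$, we get
\begin{equation}\label{eq:line}
\langle f'(t)\rangle_{\ell\cap Q^o}=0\quad\text{in }A_0(Q^o,\KMW_0).
\end{equation}

(1) The isotropic vectors span $k^{n+1}$, so one of them, say $w$, satisfies $b(x,w)\ne0$. For the line $\{x+tw\}$ we have $f(t)=2b(x,w)t$, and \eqref{eq:line} gives $1_x=0$.

(2) If $q$ is isotropic, the whole group vanishes by (1). Suppose that $q$ is anisotropic. If the image of $z$ meets $Q^\infty$, then $E$ is a field and the cycle is supported on $Q^\infty$. Otherwise $z=m+sw$, where $m,w\in k^{n+1}$ satisfy
\[
q(m)+d\cdot q(w)=1,\qquad b(m,w)=0.
\]
If $w\neq0$, the line $\{m+tw\}$ has $f(t)=q(w)(t^2-d)$. Then $z$ identifies $\Spec E$ with $\ell\cap Q^o$, we have $f'(s)=2q(w)s$, and the claim follows from \eqref{eq:line}. Taking $d=1$, we obtain in particular
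\[
1_x=\epsilon\cdot1_y\quad\text{for distinct }x,y\in Q^o(k),\qquad\text{where }\epsilon:=-\langle-1\rangle .
\]
If $w=0$, the cycle is $h_m$ by \eqref{eq:trace}. Choose a vector $r\neq0$ orthogonal to $m$. Then $1+q(r)=q(m+r)\ne0$, and
\[
y:=\frac{(1-q(r))m+2r}{1+q(r)}
\]
is a rational point of $Q^o$ different from $\pm m$. Going around the triangle $m,-m,y$ gives $1_m=\epsilon^3\cdot1_m=\epsilon\cdot 1_m$, that is, $h_m=0$.
\end{proof}

\begin{corollary}\label{cor:h}
The map $A_0(Q^o,\KMW_1)\to A_0(Q^o,\I)$ is an isomorphism.
\end{corollary}

\begin{proof}
Since $\KMW_*\to\I^*$ is surjective, so is this map, and its kernel is generated by the cycles $(hc)_x$ with $c\in\KMW_1(k(x))$. These vanish by Lemma~\ref{lem:secant}(2), applied with $F=k(x)$, $d=1$ and $z=(x,x)$.
\end{proof}

\section{Skew cycles and multiplication by $\eta$}

In this section we prove that multiplication by $\eta$ is injective on $A_0(Q^o,\KMW_1)$. We begin with a way of producing cycles to which Lemma~\ref{lem:secant} applies.

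\begin{definition}
Let $Y$ be a $k$-scheme of finite type with an involution $\iota$. A cycle in $\Cyc(Y,\W)$ is \emph{skew} if it lies in the subgroup generated by the cycles $\langle s\rangle_O$, where $O=\Spec E$ is the orbit of a closed point, with its reduced structure, and $s\in E^\times$ satisfies $\iota s=-s$.
\end{definition}

For any orbit $O=\Spec E$, the ring of invariants $F:=E^\iota$ is a field. If $\iota$ acts trivially on $E$, there is no such $s$. Otherwise $s$ exists and is unique up to $F^\times$, and $E=F[s]$ is a quadratic \'etale $F$-algebra. The skew cycles supported on $O$ are then the cycles $(\langle s\rangle c)_O$ with $c\in\W(F)$.

\begin{lemma}\label{lem:skew}
The following statements hold.
\begin{enumerate}
\item If $D$ is a curve with an involution $\iota$ and $\omega$ is a generator of $\Omega$ with $\iota^*\omega=-\omega$, then $\partial\langle\omega\rangle$ is skew.
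\item Pushforwards along equivariant morphisms preserve skew cycles.
\item If $\xi$ is a skew cycle on $Y$ with coefficients in $\I$ and $f\colon Y\to Q$ is any morphism, then $f_*\xi=0$ in $A_0(Q^o,\I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O$ be an orbit and let $\varpi_0$ be a uniformizer at each of its points. One of $\varpi_0\pm\iota\varpi_0$ has the same property; call it $\varpi$. Write $\omega=a\varpi^m\,d\varpi/\varpi$ with $a$ invertible along $O$. By \eqref{eq:residue}, the residue along $O$ is zero for $m$ odd and $\langle a\rangle_O$ for $m$ even. In the latter case $\varpi^m\,d\varpi/\varpi$ is invariant, so $\iota a=-a$.

(2) Consider a generator $\langle s\rangle_O$, and let $O'=\Spec E'$ be the image of $O=\Spec E$. Let $F'\subseteq F$ be the fields of invariants. If $E'=F'$, then $\tr_{E/E'}$ factors through $\tr_{E/F}$, which kills the Witt class of $\langle s\rangle$ by \eqref{eq:trace}. Otherwise $E'$ contains an anti-invariant unit $s'$. Then $E=E'\otimes_{F'}F$ and $s=s'a$ with $a\in F^\times$, whence $\tr_{E/E'}\langle s\rangle=\langle s'\rangle\tr_{F/F'}\langle a\rangle$.

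(3) The component of $\xi$ on an orbit in its support is $\langle s\rangle c$, where $c\in\W(F)$ has even rank. Lift $c$ to $\KMW_1(F)$ and apply Lemma~\ref{lem:secant}(2).
\end{proof}

By definition, residues of elements of $\I^2$ vanish in $A_0(Q^o,\I)$. The main point of the proof is that $\I^2$ may be replaced by $\I$.

\begin{proposition}\label{prop:key}
Let $\nu\colon C\to Q$ be a morphism from a curve and let $\alpha\in\I(k(C),\Omega)$. If the cycle $\nu_*\partial\alpha\in\Cyc(Q,\W)$ has coefficients in $\I$, then it vanishes in $A_0(Q^o,\I)$.
\end{proposition}

\begin{proof}
Let $u\in k(C)^\times$ represent the signed discriminant of $\alpha$, so that
\begin{equation}\label{eq:disc}
\alpha\equiv(\langle u\rangle-1)\rho\pmod{\I^2}
\end{equation}
for every $\rho\in\W(k(C),\Omega)$ of odd rank on each component. By \eqref{eq:residue}, the cycle of ranks of $\partial\alpha$ is $\dv u$ modulo $2$. The hypothesis therefore reads $\nu_*\dv u\equiv0\pmod 2$.

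We first arrange that $u\colon C\to\PP^1$ is finite, generically \'etale, and of even total degree $N$. On a component where $du=0$, replace $u$ by $ug^2$ for some $g$ with $dg\ne0$. This achieves the first two properties. If now $N$ is odd, then $u^{-1}(0)$ contains a point whose residue field $L$ has odd degree over $k$. Add to $C$ a component $\PP^1_L$ with coordinate $t$, mapped to $Q$ through this point, and on it put $u=t$ and $\alpha=(\langle t\rangle-1)\langle dt\rangle$. This makes $N$ even, and by reciprocity it does not change $\nu_*\partial\alpha$.

The scheme $C\times_{\PP^1}C$ is finite, flat and generically \'etale over $\PP^1$, hence reduced. Its normalization is the disjoint union of the diagonal and a curve $D$. The two projections $p,p'\colon D\to C$ are generically \'etale of degree $N-1$ over each component of $C$. Put
\[
\tilde u:=u\circ p=u\circ p',\qquad \mu:=(\nu p,\nu p')\colon D\to Q\times Q .
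\]
Exchanging the factors gives an involution $\iota$ of $D$ and of $Q\times Q$, for which $\tilde u$ is invariant and $\mu$ is equivariant.

The fiber of $C\times_{\PP^1}C$ over $t\in\{0,\infty\}$ is $u^{-1}(t)\times u^{-1}(t)$, and its cycle is the pushforward of the corresponding fiber of the normalization \cite[Example~1.2.3]{Ful98}. Writing $\zeta_t:=\nu_*[u^{-1}(t)]$ and $\Delta$ for the diagonal embedding of $Q$, we obtain an equality of cycles
\[
\mu_*\dv\tilde u=\zeta_0\times\zeta_0-\zeta_\infty\times\zeta_\infty-\Delta_*(\zeta_0-\zeta_\infty).
\]
Since $\zeta_0\equiv\zeta_\infty\pmod2$, it follows that
\begin{equation}\label{eq:even}
\mu_*\dv\tilde u\equiv0\pmod 2 .
\end{equation}

As $\iota$ is not the identity on any component of $D$, there is $s\in k(D)^\times$ with $\iota s=-s$. Put
\[
\omega:=s\,d\tilde u,\qquad\beta:=\langle\tilde u\omega\rangle-\langle\omega\rangle\in\I(k(D),\Omega).
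\]
Both $\omega$ and $\tilde u\omega$ are anti-invariant, so $\mu_*\partial\beta$ is skew by Lemma~\ref{lem:skew}(1) and (2). Its coefficients lie in $\I$ by \eqref{eq:even}. Lemma~\ref{lem:skew}(3), applied to the first projection of $Q\times Q$, now gives
\[
\nu_*\partial(p_*\beta)=(\mathrm{pr}_1)_*\mu_*\partial\beta=0\quad\text{in }A_0(Q^o,\I).
\]
Finally, $p_*\beta=(\langle u\rangle-1)\,p_*\langle\omega\rangle$, and $p_*\langle\omega\rangle$ has odd rank $N-1$. By \eqref{eq:disc} we have $\alpha\equiv p_*\beta\pmod{\I^2}$, so $\nu_*\partial\alpha$ vanishes in $A_0(Q^o,\I)$ as well.
\end{proof}

\begin{theorem}\label{thm:eta}
The map $\eta\colon A_0(Q^o,\KMW_1)\to A_0(Q^o,\KMW_0)$ is injective.
\end{theorem}

\begin{proof}
Let $\xi\in\Cyc(Q,\KMW_1)$ represent an element of the kernel. There are a curve $\nu\colon C\to Q$ and $\alpha\in\KMW_1(k(C),\Omega)$ such that the cycles $\eta\xi$ and $\nu_*\partial\alpha$ agree on $Q^o$. Let $u\in k(C)^\times$ be the image of $\alpha$ in $\KM_1$. The coefficients of $\eta\xi$ have rank zero, so the degree zero cycle $\nu_*\dv u$ is supported on $Q^\infty$. By Recollection~\ref{rec:classical}(a), it is rationally trivial there. Adding to $C$ components that map into $Q^\infty$, and extending $\alpha$ to them by lifts of suitable rational functions, we may thus assume that $\nu_*\dv u=0$.

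Now $\nu_*\partial\bar\alpha$ has coefficients in $\I$ and agrees with $\bar\xi$ on $Q^o$. Proposition~\ref{prop:key} gives $\bar\xi=0$ in $A_0(Q^o,\I)$, and Corollary~\ref{cor:h} gives $\xi=0$ in $A_0(Q^o,\KMW_1)$.
\end{proof}

\section{Triviality in even dimension}\label{sec:even}

In this section we deduce Theorem~\ref{thm:main}. Let $\phi\in A_0(Q^o,\KMW_1)$ be the class of the unimodular row $x=(x_1,\dots,x_{n+1})$, and put
\[
Z:=Q^o\cap\{x_2=\dots=x_{n+1}=0\}=\Spec k[x_1]/(a_1x_1^2-1).
\]
The next computation is known (see \cite[\S7]{AF26}), and we recall its proof.

\begin{lemma}\label{lem:euler}
Suppose that $n$ is even. Then $\phi=(\langle x_1\rangle[x_1])_Z$ and $\eta\phi=1_Z=e(T_{Q^o})$.
\end{lemma}

\begin{proof}
Along $Z$ we have $\theta=x_1\,dx_2\wedge\dots\wedge dx_{n+1}$, so the section $\sigma=(x_2,\dots,x_{n+1})$ of $\struct^n$ has $\det d\sigma=x_1^{-1}$. Recollection~\ref{rec:obstructions} gives the formula for $\phi$ and shows that $\langle x_1\rangle_Z=e(\struct^n)=0$. Hence $\eta\phi=1_Z-\langle x_1\rangle_Z=1_Z$.

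The vector field $(1,0,\dots,0)-a_1x_1\cdot x$ is tangent to $Q^o$ and has zero scheme $Z$. Its differential along $Z$ is the scalar $-a_1x_1$, whose determinant $(-a_1x_1)^n$ is a square. Thus $e(T_{Q^o})=1_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $e:=e(T_{Q^o})$. By Lemma~\ref{lem:euler} and Theorem~\ref{thm:eta}, we have $e=0$ if and only if $\phi=0$. Clearly (2) implies (1), and (1) implies $e=0$.

\emph{$e=0$ implies $(2)$.} We have $\struct^{n+1}=T_{Q^o}\oplus\struct\cdot x$. If $n\ge4$, then $\phi=0$ shows that $x$ is part of a basis of $\struct^{n+1}$ by Recollection~\ref{rec:obstructions}(b), so $T_{Q^o}$ is trivial. If $n=2$, then Recollection~\ref{rec:obstructions}(a) gives $T_{Q^o}\cong\struct\oplus\mathcal L$, where $\mathcal L\cong\det T_{Q^o}$ is trivial.

\emph{$e=0$ implies $(3)$.} The image $\{x_1\}_Z$ of $\phi$ vanishes in $A_0(Q^o,\KM_1)$. By reciprocity, its norm $N_{Z/k}(x_1)=-a_1^{-1}$ is a product of norms from residue fields of closed points of $Q^\infty$. It lies in $[D(q)^2]$ by Recollection~\ref{rec:classical}(b).

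\emph{$(3)$ implies $e=0$ if $\pi_*$ is injective.} By Lemma~\ref{lem:secant}(1), we may assume that $q$ is anisotropic. Let $J\subseteq\GW(k)$ be the ideal of pushforwards of cycles supported on $Q^\infty$. Let $v,w\in k^{n+1}$ be nonzero orthogonal vectors and put $d:=-q(v)/q(w)$. Then $v+sw$ defines a point of $Q^\infty$ over $k[s]/(s^2-d)$, so $J$ contains $h$ and $\langle2\rangle(1+\langle d\rangle)$ by \eqref{eq:trace}. In $\GW(k)/J$ we therefore have
\[
\langle-1\rangle=-1,\qquad\langle q(v)\rangle=\langle q(w)\rangle .
\]
Since $n+1\ge3$, any two nonzero vectors are orthogonal to a common nonzero vector, so the second equality holds for all nonzero $v,w$. Consequently $\langle a\rangle=1$ in $\GW(k)/J$ for every $a\in[D(q)^2]$. Taking $a=-a_1$, we find
\[
\pi_*(1_Z)=\langle2\rangle(1+\langle a_1\rangle)\in J .
\]
As $\pi_*$ is injective, $1_Z$ is equivalent on $Q$ to a cycle supported on $Q^\infty$. Hence $e=0$.
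\end{proof}

\begin{remark}
Lemma~\ref{lem:secant}(1) also recovers the examples of \cite[Theorem~4]{AF26}, for $n\ge 2$ of either parity. Suppose that $\tilde q:=q-x_0^2$ is anisotropic with first higher Witt index at least $2$. Over the residue field of any closed point of $Q^o$, the form $\tilde q$ then has Witt index at least $2$, so its codimension one subform $q$ is isotropic. Thus $A_0(Q^o,\KMW_j)=0$ for all $j$, and $T_{Q^o}$ is trivial by Recollection~\ref{rec:obstructions}, as in the proof above.
\end{remark}

\end{document}
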